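\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\erz}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Universality of $n$-Regular Positive Integral Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\geq 11$, every primitive positive definite $n$-regular
$\Z$-lattice is $n$-universal or even $n$-universal. The proof uses a version of
\textsc{Watson}'s descent that exploits reflections, and a lemma on unsaturated
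sublattices which forces the lattices at the end of the descent to have large
root systems. The statement was known for $n\geq 27$ by work of
\textsc{B.-K.\,Oh}. It is false for every $n\leq 10$, so the bound $11$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite $\Z$-lattice of rank at least $n$ is called
\emph{$n$-regular} if it represents all lattices of rank $n$ that it represents
locally. There are two obvious sources of such lattices. The first is the
lattices of class-number one, which by a theorem of \textsc{Watson} \cite{Wat63}
have rank at most $10$. The second is the \emph{$n$-universal} lattices, that is,
the integral lattices representing all integral lattices of rank $n$, and the
\emph{even $n$-universal} lattices, that is, the even lattices representing all
even lattices of rank $n$.

When the rank is close to $n$, regularity is known to be rare. Up to similarity
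there are only finitely many $1$-regular lattices of rank $3$ (\textsc{Watson},
\cite{Wat54}), $2$-regular lattices of rank $4$ (\textsc{Earnest}, \cite{Ear}), and
$n$-regular lattices of rank $n+3$ for each $n\geq 2$ (\textsc{Chan} and
\textsc{Oh}, \cite{CO}).

Without any restriction on the rank, \textsc{Oh} proved in \cite{Oh} that for
$n\geq 27$ all $n$-regular lattices come, up to scaling, from the second source.
To our knowledge this bound has not been lowered since; see \cite{PVYY} for
recent work on $n$-universal lattices. This leaves the range $11\leq n\leq 26$,
where there are no single-class examples, but where other $n$-regular lattices
had not been ruled out.

\subsection{Statement of results}
We close this gap. An integral lattice is called \emph{primitive} if the entries
of its Gram matrix are coprime; each lattice has exactly one primitive rescaling.

\begin{theorem}\label{thm:main}
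Let $G$ be a primitive positive definite $n$-regular $\Z$-lattice. Suppose that
$n\geq 11$, or that $n=10$ and $\rank(G)\geq 13$. Then $G$ is $n$-universal if it
is odd, and even $n$-universal if it is even.
\end{theorem}

The number $11$ cannot be lowered. The primitive even lattice $A_2\perp E_8(3)$
of rank $10$ has class-number one (cf.\ the tables in \cite{LK}), so it is
$n$-regular for all $n\leq 10$, but it has no vector of norm $4$.

The proof does not use the results of \cite{Oh}, and needs no machine computation.

\section{Preliminaries}

\subsection*{Lattices}
A \emph{lattice} is a free $\Z$-module of finite rank with a positive definite
rational bilinear form $(\ ,\ )$. The \emph{norm} of $x$ is $(x,x)$, and
$q(x):=\frac12(x,x)$. We write $L_p:=\Z_p\otimes L$, $L^\#$ for the dual, and
$L(a)$ for $L$ with its form multiplied by $a$. The \emph{scale} of a lattice is
the ideal generated by its inner products. An integral form over $\Z$ or $\Z_p$
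is \emph{even} if $q$ takes integral values, and \emph{odd} otherwise. Thus for
odd $p$ all integral $\Z_p$-lattices are even. The even unimodular hyperbolic
plane is denoted by $H$.

By $N\to L$ we mean that $L$ represents $N$. A sublattice $S\subseteq L$ is
\emph{saturated} if $L\cap\Q S=S$. For Jordan splittings and other local theory we
refer to \cite{OM}.

\subsection*{Reduction modulo $p$}
For an integral lattice $L$ over $\Z$ or $\Z_p$, let $u_p(L)$ be the rank of its
Gram matrix modulo $p$. If $L$ is even, put
\[V_p(L):=L/\{x\in L:\ q(x)\equiv 0,\ (x,L)\equiv 0 \bmod p\},
\qquad r_p(L):=\dim V_p(L).\]
The form $q$ makes $V_p(L)$ a quadratic space over $\F_p$. A subspace is
\emph{singular} if $q$ vanishes on it. Neither $u_p$ nor $r_p$ increases on
passing to a sublattice.

For odd $p$ we have $r_p=u_p$, and $V_p(L)$ is determined by its dimension and
determinant. For $p=2$, the number $u_2(L)$ is even and
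$r_2(L)-u_2(L)\in\{0,1\}$. In odd dimension $d$ there is one possible space,
denoted by $d$. In even dimension $d>0$ there are two, the hyperbolic space $d^+$
and the non-hyperbolic space $d^-$, and both embed into each space of larger
dimension. Table~\ref{tab:types} lists the examples we need.

\begin{table}[h]
\caption{\label{tab:types}Some root lattices of odd determinant}
\begin{tabular}{llllllll}
\toprule
$L$ & $A_2$ & $A_2^2$ & $A_4$ & $A_6$ & $E_6$ & $E_6A_2$ & $E_8$\\
\midrule
$V_2(L)$ & $2^-$ & $4^+$ & $4^-$ & $6^+$ & $6^-$ & $8^+$ & $8^+$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Root lattices}
A \emph{root} is a vector of norm $2$. The roots of an integral lattice $L$
generate a sublattice $R(L)$, which is an orthogonal sum of irreducible root
lattices $A_k$, $D_k$, $E_k$, called its components (cf.\
\cite[Chapter~4]{SPLAG}). Reflections in roots belong to $\Aut(L)$. Orthogonal
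sums of root lattices are written as products. An irreducible root lattice of
rank $k$ has $u_p\geq\max(k-1,1)$ for odd $p$, and $u_2\geq k-2$; only $A_1$ has
$u_2=0$. Besides the inclusions of Dynkin diagrams, we use the following proper
inclusions of finite index:
\[A_1^4\subset D_4,\qquad A_2^3\subset E_6,\qquad A_7\subset E_7,\qquad
D_8\subset E_8.\]

\subsection*{Local representations}
The next two lemmas are standard. We will often apply the first without comment.

\begin{lemma}\label{lem:hensel}
Let $L$ and $N$ be even $\Z_p$-lattices.
\begin{enumerate}
\item If $N$ is unimodular and $V_p(N)$ embeds into $V_p(L)$, then $N\to L$. The
embedding exists whenever $r_p(L)>\rank(N)$.
\item If $p$ is odd and $r_p(L)>2\rank(N)-u_p(N)$, then $N\to L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Hensel's lemma. For (2), diagonalize $N$, embed each non-unit entry
into a copy of $H$, and apply (1).
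\end{proof}

\begin{lemma}\label{lem:univ}
Let $K$ be an integral $\Z_p$-lattice, and let $\beta$ be an integral symmetric
bilinear form, possibly degenerate, on $\Z_p^k$. Then $\beta$ is the pull-back of
the form of $K$ under a linear map, provided that
\begin{enumerate}
\item $K$ and $\beta$ are even and $u_p(K)\geq k+3$, or
\item $p=2$, $K$ is odd and $u_2(K)\geq k+5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $K$ is unimodular. In (1) we may also factor out the radical
of $\beta$. Then $\beta$ is represented by the space $\Q_pK$, hence by a maximal
even lattice on it, and all of these are isometric to $K$ by \cite[91:2]{OM}.

In (2), $K$ contains $\erz{\varepsilon}\perp E$ with $\varepsilon$ a unit and $E$
even unimodular of rank at least $k+3$. Choose a linear form $\lambda$ with
$\lambda(x)\equiv\beta(x,x)\bmod 2$, and apply (1) to $E$ and
$\beta-\varepsilon\lambda\otimes\lambda$.
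\end{proof}

\section{Regular lattices}

A lattice is locally represented by $L$ if and only if it embeds into a lattice
in the genus of $L$, cf.\ \cite[102:5]{OM}. It follows that an $n$-regular lattice
is $k$-regular for all $k\leq n$. Regularity is not affected by scaling.

Two known results will dispose of the ranks $11$ and $12$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\textsc{Watson})} A lattice of class-number one has rank at most $10$.
\item \textup{(\textsc{Kitaoka})} For $n\geq2$, an $n$-regular lattice of rank $n+1$
has class-number one.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Wat63} for (1), and \cite[Section~6.4]{Kit} or \cite[Corollary~8.3]{He}
for (2).
\end{proof}

\begin{definition}
Let $L$ be even. A \emph{Watson sublattice} of $L$ at $p$ is the pre-image
$L_X\subseteq L$ of a maximal singular subspace $X\subseteq V_p(L)$. We say that
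$L$ is \emph{transitive at $p$} if $\Aut(L)$ permutes these subspaces transitively.
\end{definition}

If $V_p(L)$ is anisotropic, then $X=0$ and we recover the transformation of
\cite{Wat62}, which is known to preserve $n$-regularity in this case \cite{CO}.
Related sublattices for isotropic ternary lattices were studied by \textsc{Ju},
\textsc{Lee} and \textsc{Oh} in \cite{JLO}. For our purposes, transitivity is an
adequate substitute for anisotropy:

\begin{lemma}\label{lem:descent}
Let $L$ be even, $n$-regular and transitive at $p$. Then $L_X(1/p)$ is even and
$n$-regular. If $\rank(L)>r_p(L)+2$, its determinant is less than $\det(L)$.
\end{lemma}
\begin{proof}
By definition $q(L_X)\subseteq p\Z$. Let $N$ be of rank $n$ and locally represented
by $L_X$. Then $N\to L$ and $q(N)\subseteq p\Z$, so the image of $N$ in $V_p(L)$ is
singular. An automorphism of $L$ moves this image into $X$, whence $N\to L_X$.
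Finally $2\dim X\geq r_p(L)-2$, so
$\det L_X(1/p)\leq p^{r_p(L)+2-\rank(L)}\det(L)$.
\end{proof}

\begin{lemma}\label{lem:trans}
An even lattice $L$ with $V:=V_p(L)$ is transitive at $p$ in each of the following
cases:
\begin{enumerate}
\item $V$ is anisotropic, or $\dim V=2$ and $L$ has a root;
\item $p=2$, $A_2\to L$, and $V$ is of type $3$ or $4^+$;
\item $p=2$, $A_4\to L$, and $V$ is of type $4^-$, $5$ or $6^+$;
\item $p=3$, $A_1^2\to L$, and $V\cong V_3(A_1^3)$;
\item $p=3$, $A_3\to L$, and $V\cong V_3(A_3)$ or $V\cong V_3(D_4)$;
\item $p=3$, $A_4\to L$, and $V\cong V_3(A_4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that a reflection of a hyperbolic plane interchanges its two
singular lines.

In (2) and (3), write $V=Y\perp C$, where $Y$ is the image of $A_2$ or $A_4$. Then
$C$ is anisotropic, and the Witt index of $V$ exceeds that of $Y$ by $\dim C$. A
maximal singular subspace therefore projects onto $C$, and injectively into $Y$.
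Given two such subspaces, choose a linear bijection between them that commutes
with the projections to $C$. It induces an isometry between their projections to
$Y$, which extends to an element of $O(Y)$ by Witt's theorem. The Weyl group
$S_3$ or $S_5$ induces all of $O(Y)$ and acts trivially on $C$, so the claim follows.

In (4), the two roots belong to an orthogonal basis of $V$ in which the singular
lines are spanned by $(\pm1,\pm1,1)$, and the two reflections change the first
two signs.

In the usual coordinates, the singular lines of $V_3(A_3)$ and $V_3(A_4)$ are
spanned by the permutations of $(1,1,1,0)$ and $(1,1,1,0,0)$. This leaves the
hyperbolic space $V\cong V_3(D_4)$ in (5). Each singular plane meets the image of
$A_3$ in a singular line $\ell$, and these lines form one orbit. The two singular
planes through $\ell$ correspond to the singular lines of $\ell^\perp/\ell$, and
are interchanged by the reflection in a root of $A_3$ orthogonal to $\ell$.
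\end{proof}

\section{Strategy}

\begin{definition}
An integral lattice $G$ is \emph{ample} if $u_p(G)\geq 18$ for all primes $p$.

For an even lattice $L$, the space $V_p(L)$ is \emph{small} if $r_p(L)\leq 2$, or
$p=3$ and $r_3(L)\leq 4$, or $p=2$ and either $r_2(L)\leq 5$ or $V_2(L)$ is of type
$6^+$. We call $L$ \emph{terminal} if there is no prime $p$ such that $V_p(L)$ is
small and $L$ is transitive at $p$.
\end{definition}

All spaces in Lemma~\ref{lem:trans} are small, so none of its cases occurs for a
terminal lattice.

Theorem~\ref{thm:main} will follow quickly once we know that all primitive
$10$-regular lattices of rank at least $13$ are ample. Lemma~\ref{lem:descent}
leads from any such lattice to a terminal one in finitely many steps. In
Section~\ref{sec:terminal} we show that the terminal lattice is ample, by
enlarging its root system until it contains $E_8D_8$. In
Section~\ref{sec:complete} we retrace the descent and show that ampleness is
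retained at each step. Reduction by Watson's transformations, followed by tests
with suitable lattices, is the established approach to regularity, cf.\
\cite{CO,Oh}. Lemmas~\ref{lem:descent} and~\ref{lem:move} are what keeps the number
and the ranks of the tests small.

\section{Terminal lattices}\label{sec:terminal}

\subsection{Unsaturated sublattices}

The following lemma is our source of short vectors. The lattice $N'$ in its proof
is obtained by a variant of \textsc{Kneser}'s neighbour construction \cite{Kne}.

\begin{lemma}\label{lem:move}
Let $L$ be $n$-regular, and let $S\subseteq L$ be an unsaturated sublattice of rank
$k$, where $k+2\leq n$ and $k+5\leq\rank(L)$. Then there is a representation
$\sigma\colon S\to L$ with $\sigma(S)\not\subseteq\Q S$.
\end{lemma}
\begin{proof}
Suppose that all representations of $S$ have their image in $W:=\Q S$. Put
$M:=L\cap W$ and $W_p:=\Q_p\otimes W$, where $p$ is a prime dividing $[M:S]$. Let
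$\pi$ be the orthogonal projection onto $W^\perp$, and $K:=\pi(L)$.

Since $\rank(K)\geq5$, the lattice $K_p$ is isotropic. Among all pairs
$z,y\in K_p$ with $(z,z)=0$, choose one for which $|(z,y)|_p$ is maximal. Then
$(z,y)\neq0$. Close approximations to $z$ and $y$ in $K$ generate a binary lattice
$P$ with $P_p\cong\Z_pz+\Z_py$, so after changing the pair we may assume that
$z,y\in P_p$. The lattice $N:=L\cap\pi^{-1}(P)$ has rank $k+2$ and contains $M$.

We claim that $z\in N_p$. Choose $g\in W_p$ with $g+z\in N_p$. The projection
\[M_p+\Z_p(g+z)\longrightarrow M_p+\Z_pg\]
is onto and preserves inner products, because $z$ is orthogonal to $W_p$ and to
itself. A linear section of it is therefore a representation
$M_p+\Z_pg\to L_p$. Let $M^*$ be the lattice on $W$ with completion $M_p+\Z_pg$ at
$p$ and $M_\ell$ at all primes $\ell\neq p$. By regularity, $M^*\to L$. As
$S\subseteq M^*$, the image lies in $W$, and hence in $M$. Comparing determinants
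gives $M^*=M$. So $g\in M_p$, which proves the claim.

Since $S_p\neq M_p$, there are $u\in W_p$ and $x_0\in M$ with
$(S,u)\subseteq\Z_p$ and $(x_0,u)\notin\Z_p$. The Eichler transformation
\[\tau(x):=x+(x,u)z-(x,z)u-q(u)(x,z)z\]
is an isometry of $\Q_pN$. Let $N'$ be the lattice on $\Q N$ with
$N'_p=\tau(N_p)$ and $N'_\ell=N_\ell$ for $\ell\neq p$. For $x\in S$ we have
$x=\tau(x-(x,u)z)$, so $S\subseteq N'$ by the claim.

As $N'$ is in the genus of $N$, there is a representation
$\sigma\colon N'\to L$. By assumption $\sigma(W)=W$, so $\sigma$ induces a
representation $\pi(N')\to K$. But $\pi(N'_p)$ contains the isotropic vector
$\pi\tau(x_0)=(x_0,u)z$, as well as a vector of the form $y+az$ with $a\in\Q_p$.
Their inner product is $(x_0,u)(z,y)$, contrary to the maximality of $|(z,y)|_p$.
\end{proof}

\begin{corollary}\label{cor:short}
Let $L$ be $10$-regular of rank at least $13$. Suppose that some unsaturated
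sublattice of $L$ has a basis of vectors of norm at most $b$. Then the vectors of
norm at most $b$ span a space of dimension at least $9$. Consequently, if some of
them generate a lattice $N_0$ of rank $j\leq9$, then $L$ has a sublattice of rank
$9$ and determinant at most $b^{9-j}\det(N_0)$.
\end{corollary}
\begin{proof}
Let $W$ be the span in question. Extend the given basis to a basis of $W$
consisting of lattice vectors of norm at most $b$. It generates an unsaturated
sublattice, all of whose representations by $L$ have their image in $W$. So
$\dim W\geq9$ by Lemma~\ref{lem:move}. The last assertion is Hadamard's inequality.
\end{proof}

\subsection{Enlarging the root system}

Throughout this subsection, $L$ is a terminal $10$-regular lattice of rank at
least $13$. We abbreviate $V_p:=V_p(L)$, $r_p:=r_p(L)$ and $R:=R(L)$. Applied to
$A_1^4\subset D_4$, Corollary~\ref{cor:short} shows that
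\begin{equation}\label{eq:D4}
D_4\to L\quad\Longrightarrow\quad\rank(R)\geq9.
\end{equation}

\begin{lemma}\label{lem:A2}
We have $r_p\geq3$ for all $p$, and $A_2\to L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trans}(1) all $V_p$ are isotropic. Hence $H\to L_p$ for all $p$,
and $L$ has a root $\alpha$. The same lemma now gives $r_p\geq3$.

Suppose that $L$ does not represent $A_2$. The only possible obstruction is at
$3$, where $r_3=3$ and $V_3\not\cong V_3(A_3)$. Thus $V_3\cong V_3(A_1^3)$. By
Lemma~\ref{lem:trans}(4), $L$ does not represent $A_1^2$, and here the obstruction
must be at $2$. Since $A_1^2$ is contained in both $A_2^2$ and $A_4$, it follows
that $r_2=3$. So
\[L_2\cong H\perp F(2),\qquad F=\erz{\varepsilon}\perp F',\]
with $\varepsilon$ a unit and $F'$ integral. As $H$ contains $\erz{2,-2}$, the
lattice $\erz{-1}\perp F$ does not represent $1$. If $t\equiv1\bmod4$, then $t$ or
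$t-4$ is the square of a unit. Therefore $F$ has no norm $\equiv1\bmod4$. In
particular $\varepsilon\equiv3\bmod4$, and $u_2(F)\leq2$, since three diagonal
entries $\equiv3$ would have sum $\equiv1\bmod4$.

By the Cauchy--Binet formula, the determinant of any sublattice of rank $9$ is
divisible by the product $d$ of the first nine elementary divisors of the Gram
matrix of $L$. What we have shown implies $2^2\cdot4^5\cdot3^6\mid d$.

Assume first that $\erz{-1}\perp F$ represents $2$. Then $\erz{2,4}$ is represented
by all $L_p$, so $L$ contains orthogonal vectors $x,y$ of norms $2$ and $4$. The
vectors $x\pm y$ have norm $6$ and generate an unsaturated sublattice.
Corollary~\ref{cor:short} yields the contradiction
\[2985984=2^{12}\cdot3^6\leq d\leq8\cdot6^7=2239488.\]

So $\erz{-1}\perp F$ represents neither $1$ nor $2$. Then
$\varepsilon\not\equiv3\bmod8$, and we may take $\varepsilon=-1$. The lattice
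$\erz{-1,-1}$ represents all $2$-adic integers $\equiv3\bmod4$ or $\equiv6\bmod8$.
Hence $F'$ has no norm $\equiv2,3\bmod4$ or $\equiv4\bmod8$. All its norms are thus
divisible by $8$, and its inner products by $4$. This gives
$2\cdot8^6\cdot3^6\mid d$. However, Corollary~\ref{cor:short} applied to
$2\Z\alpha$ gives $d\leq2\cdot8^8$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:A4}
We have $A_4\to L$. Moreover, $r_p\geq5$ for all $p$, and $V_2$ contains $6^-$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trans}(2), $V_2$ contains $4^-$, so $L_2$ represents $A_4$ and all
its sublattices. Hence $A_1^2\to L$. The sum and the difference of two orthogonal
roots generate an unsaturated sublattice, so Corollary~\ref{cor:short} applies with
$b=4$.

Put $\Delta:=\prod_{r_p<9}p^{9-r_p}$. Each sublattice $N\subseteq L$ of rank $9$ has
determinant divisible by $2\Delta$. This is clear at the odd primes. At $2$, write
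$N_2=U\perp N'(2)$ with $U$ unimodular and $N'$ integral of odd rank. Either $N'$
is odd and $r_2(N)=\rank(U)+1$, or $N'$ is even, of even determinant, and
$r_2(N)=\rank(U)$. In both cases $2^{10-r_2(N)}$ divides $\det(N)$. Therefore every
root lattice $N_0\subseteq L$ of rank $j\leq 9$ satisfies
\begin{equation}\label{eq:Delta}
\Delta\leq\tfrac12\cdot4^{9-j}\det(N_0).
\end{equation}

Since $R$ contains $A_2$ and $A_1^2$, it contains $A_3$ or $A_2A_1$. So
$\Delta\leq12288<5^6$, and $r_p\geq4$ for $p\geq5$. By Lemma~\ref{lem:trans}(4),
$L_3$ represents $A_3$. Hence $A_3\to L$. Now $\Delta\leq8192<7^5$, so $r_p\geq5$
for $p\geq7$, and by Lemma~\ref{lem:trans}(5), $L_3$ represents $A_4$. Thus $L_p$
represents $A_4$ for all $p\neq5$.

Suppose that $L$ does not represent $A_4$. Then $r_5\in\{4,5\}$ by
Lemma~\ref{lem:hensel}(2). Moreover $5\nmid\det(R)$, so $\rank(R)\leq r_5$, and by
\eqref{eq:D4} the lattice $L$ does not represent $D_4$. Let $\Delta'$ be the part of
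$\Delta$ prime to $5$.

If $r_5=5$, then $\Delta'\leq13$. So $r_2\geq6$ and $r_3\geq7$, which gives
$A_2^2\to L$. By \eqref{eq:Delta} we get $\Delta\leq4608$, so $\Delta'\leq7$ and
$r_2\geq7$. But then $L_2$ represents $E_6$, and $D_4\to L$, a contradiction.

If $r_5=4$, then $\Delta'\leq2$, so $L_p$ represents $E_6$ for all $p\neq5$. As $L$
does not represent $D_4$, the determinant of $V_5$ is a non-square. Then $L$
represents the sublattices $A_3A_1$ and $A_2A_1^2$ of $E_6$. Their determinants
$8$ and $12$ lie in different rational square classes, contrary to $\rank(R)\leq4$.

Hence $A_4\to L$. Now \eqref{eq:Delta} gives $\Delta\leq2560<5^5$, so $r_5\geq5$.
The assertions at $2$ and $3$ follow from Lemma~\ref{lem:trans}(3) and (6).
\end{proof}

\begin{proposition}\label{prop:terminal}
A terminal $10$-regular lattice $L$ of rank at least $13$ is ample.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:A4}, $L_2$ represents $E_6$, and $D_4\to L$. By \eqref{eq:D4},
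this $D_4$ lies in a root lattice $R_9\subseteq L$ of rank $9$. We show in turn that
$L$ represents $E_6$, $E_7$ and $E_8$.

If $R_9$ does not contain $E_6$, it is the sum of some $D_j$ with $j\geq4$ and a
root lattice of rank at most $5$. Then $u_p(R_9)\geq8$ for all odd $p$, and $L_p$
represents $E_6$, unless $p=3$ and $R_9\supseteq D_4A_2^2$. Over $\Z_3$, the lattice
$D_4A_2^2$ is the sum of a unimodular lattice of rank $6$ and $\erz{6,6}$, so it
too represents $E_6\cong D_5\perp\erz{12}$. Hence $E_6\to L$.

Suppose that $L$ does not represent $E_7$. Then $E_6$ is a component of $R$.
Lemma~\ref{lem:move}, applied to $A_2^3\subset E_6$, provides an $A_2$ in another
component. As $\rank(R)\geq9$, it follows that $R$ contains $E_6A_3$ or
$E_6A_2A_1$. So $r_3\geq7$, $r_p\geq9$ for $p\geq5$, and $V_2$ contains $8^+$. Thus
$L_p$ represents $E_8$ for all $p\neq3$. The sublattices $E_7$ and $D_7$ of $E_8$
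have determinants $2$ and $4$, so $L_3$ represents one of them. We conclude that
$D_7\to L$. But then $E_6D_7\subseteq R$, so $r_3\geq12$, and $E_7\to L$ after all.

If $L$ does not represent $E_8$, then $E_7$ is a component of $R$.
Lemma~\ref{lem:move}, applied to $A_7\subset E_7$, gives $E_7A_7\subseteq R$. So
$u_p(L)\geq12$ for all $p$, and $E_8\to L$ by Lemma~\ref{lem:univ}.

Thus $L=E_8\perp L'$. Lemma~\ref{lem:move}, applied to $D_8\subset E_8$, gives
$D_8\to L'$. So $u_p(L)\geq14$ for all $p$, and $L$ is even $10$-universal. In
particular $L'$ represents $A_{10}$ and $D_{10}$. These have coprime determinants,
so $u_p(L)\geq18$ for all $p$.
\end{proof}

\section{Completing the proof}\label{sec:complete}

In this section $G$ is a primitive $10$-regular lattice. We put $L:=G$ if $G$ is
even, and $L:=G(2)$ if $G$ is odd. The step back along the descent is the
following.

\begin{proposition}\label{prop:lift}
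Let $p$ be a prime, with $p=2$ if $G$ is odd. If $V_p(L)$ is small and all Watson
sublattices of $L$ at $p$ are similar to ample lattices, then $G$ is ample.
\end{proposition}

For Lemmas~\ref{lem:shape}--\ref{lem:last}, assume that $G$ and $p$ form a
counterexample. We first determine the possible shapes of $G_p$ and then exclude
them. Names of root lattices also stand for their completions.

\begin{lemma}\label{lem:shape}
We have $u_\ell(G)\geq18$ for all primes $\ell\neq p$, and $G_p=J\perp K(c)$, where
$J$ is unimodular of rank $s\geq 1$, $K$ is integral with $u_p(K)\geq18-s$, and one
of the following holds:
\begin{enumerate}
\item[(a)] $p$ is odd, $s\leq2$ and $c\in\{p,p^2\}$; or $p=c=3$ and $J\cong A_1^3$;
\item[(b)] $p=2$, $s\leq2$ and $c\in\{2,4\}$, where $c=4$ only if $s=1$ or $J\cong A_2$;
\item[(c)] $p=c=3$, and $J\cong A_3$, $A_4$ or $D_4$;
\item[(d)] $p=c=2$, $K$ is even, and $J\cong A_2^2$, $A_4$ or $A_6$;
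\item[(e)] $p=c=2$, $K$ is odd, and $J$ is even of rank $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each prime, the first Jordan component of $L_X$ has rank at least $18$. For
$\ell\neq p$ this gives the first assertion. Let $s:=u_p(G)$.

Suppose that $G$ is odd. Then $L_X=G_0(2)$, where $G_0$ is the sublattice of
vectors of even norm. If $s\geq3$, then $G_0$ is primitive, so $G_0$ and $G$ are
ample. Hence $s\leq2$. If $G$ is even, then $s\leq6$ because $V_p(L)$ is small. In
either case we can write $G_p=J\perp K(c)$ with $J$ unimodular, $K$ of scale
$\Z_p$, and $c>1$ a power of $p$.

If $G$ is odd, then $(G_0)_2=J_0\perp K(c)$, where $J_0\subset J$ has scale $4\Z_2$
for $s=1$ and $2\Z_2$ for $s=2$. If $G$ is even and $r_p(G)=s$, then
$(L_X)_p=J_0\perp K(c)$, where $J_0\subset J$ has scale $p^2\Z_p$ for $X=0$ and
$p\Z_p$ otherwise. In both cases $J_0$ has rank $s<18$. So $c$ divides the scale of
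$J_0$, and $u_p(K)\geq18-s$.

Finally, let $G$ be even, $p=2$ and $r_2(G)=s+1$. This happens precisely when
$c=2$ and $K$ is odd, and then $s\in\{2,4\}$. We may choose $J$ hyperbolic and $X$
inside $J/2J$. Then $(L_X)_2=J_0\perp K_0(2)$, where $J_0$ has scale $2\Z_2$ and
$K_0$ is the even sublattice of $K$. So $u_2(K)\geq u_2(K_0)\geq18-s$.

Going through the small spaces now gives the list.
\end{proof}

\begin{lemma}\label{lem:test}
Let $T$ be an integral lattice, even if $p$ is odd, with $\rank(T)\leq10$, and
$\rank(T)\leq9$ if $s\geq4$. Let $\varphi\colon T_p\to J$ be linear, and put
\[\beta(x,y):=\frac{(x,y)-(\varphi x,\varphi y)}{c}.\]
If $\beta$ is even, or if $\beta$ is integral and $K$ is odd, then $T\to G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:univ}, $\beta$ is a pull-back under some $\psi\colon T_p\to K$.
Then $\varphi+\psi$ is a representation $T_p\to J\perp K(c)$. At the other primes,
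Lemma~\ref{lem:univ} applies directly.
\end{proof}

\begin{lemma}
Cases \textup{(c)}, \textup{(d)} and \textup{(e)} do not occur.
\end{lemma}
\begin{proof}
In (c) and (d), let $R_0$ be the listed root lattice whose completion is $J$. By
Lemma~\ref{lem:test} we may assume that $R_0\subseteq R:=R(G)$.

(c) Since $u_3(R_0)=s=u_3(G)$, the lattice $R$ is irreducible, and so its rank is
at most $s+1$. The space $V_3(A_2^{s-1})$ has dimension $s-1$ and embeds into
$V_3(J)$. So $A_2^{s-1}\to R$ by Lemma~\ref{lem:test}. This forces $s=3$ and
$\rank(R)=4$. But then $R$ is $A_4$ or $D_4$, and $u_3(R)=4>s$.

(d) Every root of $G$ has non-zero image in $V_2(G)=R_0/2R_0$, so it is not
orthogonal to $R_0$. Hence $R$ has at most as many components as $R_0$. If this
number is $t$, then $\rank(R)\leq s+2t\leq8$. On the other hand, $A_1^9\to G$: in
Lemma~\ref{lem:test}, let $\varphi$ map all nine basis vectors to the same root of $J$.

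(e) Modulo $2$, the bilinear forms of $D_6$ and $D_4^2$ are alternating of rank
$4$, like that of $J$. So $G$ represents both lattices. The component of $R(G)$
containing $D_6$ has $u_2=4$, hence rank at most $6$, and all other components
are $A_1$. There is no room for $D_4^2$.
\end{proof}

In the remaining cases, we can split off an orthogonal summand of small rank that
accounts for all of $J$.

\begin{lemma}\label{lem:split}
In cases \textup{(a)} and \textup{(b)} there is an even lattice $Y$ of rank at most
$8$ with the same discriminant quadratic form as $J(c)$. For any such $Y$,
\[G(1/c)\cong Y^\#\perp B\]
with $B$ integral. If $K$ is even, so is $B$.
\end{lemma}
\begin{proof}
The form in question is $x\mapsto(x,x)/c\bmod 2\Z_p$ on $J/cJ$. For $p=2$, a
suitable $Y$ is given in Table~\ref{tab:cores}. For $p=3$ and $J\cong A_1^3$, take
$Y=A_2^3$.

For odd $p$ and $s\leq2$ we use \textsc{Nikulin}'s existence theorem
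\cite[Corollary~1.10.2]{Nik}: a non-degenerate finite quadratic form on $s$
generators is the discriminant form of a positive definite even lattice of rank
$j$, whenever $j>s$ and $j$ is congruent modulo $8$ to the signature of the form.
Choose $s<j\leq s+8$. As $\det(Y)=c^s$ is odd, $j$ is even and
$c^s\equiv(-1)^{j/2}\bmod4$. So $j\neq9$, and $j\neq10$ if $s=2$. Hence $j\leq8$.

The lattice $C:=Y^\#(c)$ is integral, and even if $p$ is odd. Lifting the map
$Y^\#\to Y^\#/Y\cong J/cJ$ to $J$, we see from Lemma~\ref{lem:test} that $C\to G$.
Regard $C$ as a sublattice of $G$. For $\ell\neq p$, $C_\ell$ is unimodular and
splits $G_\ell$. At $p$, $C_p$ is the sum of a unimodular lattice $J'$ of rank $s$
and a $c$-modular lattice. The complement of $J'$ in $G_p$ has scale $c\Z_p$, so it
is split by the $c$-modular lattice. Therefore $G=C\perp B(c)$ with $B$ integral.

Finally, $B(c)$ lies in $\{x\in G_p:\ (x,G_p)\subseteq c\Z_p\}=cJ\perp K(c)$. If $K$
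is even, all norms in this lattice belong to $2c\Z_p$. This proves the last
assertion for $p=2$; for odd $p$ it holds because $G$ is even.
\end{proof}

\begin{table}[h]
\caption{\label{tab:cores}The lattices $Y$ for $p=2$}
\begin{tabular}{lll}
\toprule
$c$ & $J$ & $Y$\\
\midrule
$2$ & $\erz{\varepsilon}$, \ $\varepsilon\equiv1,\ 3\bmod4$ & $A_1$, \ $E_7$\\
$2$ & $\erz{\varepsilon,\varepsilon'}$, \
$(\varepsilon,\varepsilon')\equiv(1,1),\ (1,3),\ (3,3)\bmod4$
& $A_1^2$, \ $A_1E_7$, \ $D_6$\\
$2$ & $H$, \ $A_2$ & $D_8$, \ $D_4$\\
$4$ & $\erz{1}$, \ $\erz{3}$, \ $\erz{5}$, \ $\erz{7}$
& $\erz{4}$, \ $A_3$, \ $D_5$, \ $D_7$\\
$4$ & $A_2$ & $\{x\in E_8:\ (x,A_2)\subseteq2\Z\}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:last}
Cases \textup{(a)} and \textup{(b)} do not occur.
\end{lemma}
\begin{proof}
We distinguish three situations. In each we give a lattice $P$ such that
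$P(c)\to G$ by Lemma~\ref{lem:test}, although $P$ does not embed into $Y^\#\perp B$.

\emph{Situation 1: $c=3$ and $J\cong\erz2$, or $c=2$ and $J\cong\erz{\varepsilon}$ with
$\varepsilon\equiv1\bmod4$.} We take $Y=A_2$ or $Y=A_1$, respectively. The minimum
$\mu$ of $Y^\#$ is $\frac23$ or $\frac12$. The dual of $\Gamma:=A_3A_4$ contains a vector
$\omega$ of norm $1+\frac65=\frac{11}5$, the sum of the second fundamental weights.
Since $\frac{11}5<2+\mu$, there is a lattice $P=\Gamma+\Z v$ of rank $8$ in which $v$
has norm $2+\mu$ and projects to $\omega$. Lemma~\ref{lem:test} applies with
$\varphi(\Gamma)=0$ and $\varphi(v)$ the given generator of $J$.

Suppose that $P\subseteq Y^\#\perp B$. Vectors of integral norm in $Y^\#$ belong to
$Y$, so each root lies in $Y$ or in $B$. As $\rank(Y)\leq2$, it follows that
$\Gamma\subseteq B$. The norm of $v$ is not an integer, so $v$ has a non-zero
component in $Y^\#$, and its component in $B$ has norm at most $2$. But this
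component projects to $\omega$, a contradiction.

\emph{Situation 2: $K$ is odd.} Here $p=2$. If $s=1$ and $c=2$, then adding a vector of
odd norm in $K$ to the generator of $J$ changes its norm modulo $4$. So the Jordan
splitting can be chosen as in Situation~1. Otherwise there are $x,y\in J$ with
$(x,x)\equiv0$ and $(x,y)\equiv c/2\bmod c$. Indeed, for $c=4$ take
$x\in 2J\setminus4J$, and for $c=s=2$ take $x\notin2J$ of even norm.

Let $P$ have a basis $v_1,\dots,v_9,w$, where the $v_i$ are orthonormal,
$(v_i,w)=\frac12$, and $c\,(w,w)$ is a large integer congruent to $(y,y)$ modulo $c$.
Lemma~\ref{lem:test} applies with $\varphi(v_i)=x$ and $\varphi(w)=y$. In
$Y^\#\perp B$, a vector of norm $1$ lies in $Y^\#$ or in $B$. As $(v_i,w)\notin\Z$, all
nine $v_i$ would lie in $Y^\#$, contrary to $\rank(Y)\leq8$.

\emph{Situation 3: $K$ is even, and Situation~1 does not hold.} We claim that there are
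$x\in J$ and an integer $b$, even if $p$ is odd, such that
\[c\leq b<2c,\qquad (x,x)\equiv b \bmod 2c\Z_p.\]
If $J$ is even and $s\geq2$, then $J$ represents $-2$, and we take $b=2c-2$. If $J$ is
odd, we take $b=4$ for $c=4$, and $b=2$ or $3$ for $c=2$.

There remains the case of odd $p$ and $s=1$. We need an integer $b/2$ between $c/2$
and $c$ in a prescribed square class of $\F_p^\times$. For $c=p^2$ the interval contains
all residues. For $c=p$, such an integer exists unless the class is
$\{1,\dots,\frac{p-1}2\}$, which must then be the group of squares. For $p=3$ this is
Situation~1. For $p\geq5$ it is impossible, as the set contains $2$ and
$\frac{p-1}2$ but not their product. This proves the claim.

Let $P$ have a basis $v_1,\dots,v_9$ with $(v_i,v_j)=\delta_{ij}+\frac bc-1$. This form
is positive definite, and Lemma~\ref{lem:test} applies with $\varphi(v_i)=x$. The $v_i$
have norm less than $2$, and $B$ is even. So again all nine would lie in $Y^\#$.
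\end{proof}

This proves Proposition~\ref{prop:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show, by induction on $\det(L)$, that every primitive $10$-regular lattice
$G$ of rank at least $13$ is ample. If $L$ is terminal, this is
Proposition~\ref{prop:terminal}. Otherwise there is a prime $p$ at which $L$ is
transitive and $V_p(L)$ is small. For odd $G$ we take $p=2$, as we may because then
$r_2(L)=1$. By Lemma~\ref{lem:descent}, the lattices $L_X(1/p)$ are even and
$10$-regular, of determinant less than $\det(L)$. The same is true of their smallest
even rescalings, so by induction they are similar to ample lattices.
Proposition~\ref{prop:lift} shows that $G$ is ample.

Now let $G$ be as in the theorem. An $11$-regular lattice of rank $11$ clearly has
class-number one, and so has one of rank $12$, by Theorem~\ref{thm:known}(2). Both
are excluded by Theorem~\ref{thm:known}(1). So in every case $\rank(G)\geq13$, and
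$G$ is ample.

Let $k\leq n$ be maximal such that $G$ represents all even lattices of rank $k$. By
Lemma~\ref{lem:univ}, $k\geq10$. Then $G$ contains $E_8$ and $A_k$, which must be
orthogonal to each other. So $u_p(G)\geq k+7$ for all $p$. By Lemma~\ref{lem:univ}, $G$
locally represents all even lattices of rank at most $k+2$, and all integral ones if
$G$ is odd. Since $G$ is $n$-regular, this gives $k=n$ and the assertion.
\end{proof}

\begin{remark}
For $n\geq11$, the proof shows that every $n$-regular lattice has rank at least $n+8$.
In particular, the finite sets in the theorem of \textsc{Chan} and \textsc{Oh} are
empty in this range.
\end{remark}

\begin{remark}
Consider a primitive $10$-regular lattice which is neither $10$-universal nor even
$10$-universal. By Theorems~\ref{thm:main} and~\ref{thm:known} its rank is $10$ or
$12$. In rank $10$ it has class-number one, so by \cite{LK} it is $A_2\perp E_8$ or
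$A_2\perp E_8(3)$. We have not decided whether rank $12$ occurs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CO} W.\,K.~Chan and B.-K.~Oh, \emph{Finiteness theorems for positive definite
$n$-regular quadratic forms}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2385--2396.

\bibitem{SPLAG} J.\,H.~Conway and N.\,J.\,A.~Sloane, \emph{Sphere packings, lattices and
groups}, 3rd ed., Springer, 1999.

\bibitem{Ear} A.\,G.~Earnest, \emph{The representation of binary quadratic forms by
positive definite quaternary quadratic forms}, Trans. Amer. Math. Soc. \textbf{345}
(1994), 853--863.

\bibitem{He} Z.~He, \emph{On $n$-ADC integral quadratic lattices over algebraic number
fields}, arXiv:2306.00334.

\bibitem{JLO} J.~Ju, I.~Lee and B.-K.~Oh, \emph{A generalization of Watson transformation
and representations of ternary quadratic forms}, arXiv:1601.01433.

\bibitem{Kit} Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University
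Press, 1993.

\bibitem{Kne} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch.
Math. \textbf{8} (1957), 241--250.

\bibitem{LK} D.~Lorch and M.~Kirschmer, \emph{Single-class genera of positive integral
lattices}, LMS J. Comput. Math. \textbf{16} (2013), 172--186.

\bibitem{Nik} V.\,V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{Oh} B.-K.~Oh, \emph{Positive definite $n$-regular quadratic forms}, Invent.
Math. \textbf{170} (2007), 421--453.

\bibitem{OM} O.\,T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PVYY} D.~Park, R.~Visser, P.~Yatsyna and J.~Yoon, \emph{Asymptotics of
$n$-universal lattices over number fields}, arXiv:2510.26652.

\bibitem{Wat54} G.\,L.~Watson, \emph{The representation of integers by positive ternary
quadratic forms}, Mathematika \textbf{1} (1954), 104--110.

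\bibitem{Wat62} G.\,L.~Watson, \emph{Transformations of a quadratic form which do not
increase the class-number}, Proc. London Math. Soc. (3) \textbf{12} (1962), 577--587.

\bibitem{Wat63} G.\,L.~Watson, \emph{The class-number of a positive quadratic form},
Proc. London Math. Soc. (3) \textbf{13} (1963), 549--576.

\end{thebibliography}

\end{document}
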